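\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Col}{\mathcal{O}^{\mathrm{Col}}}
\newcommand{\HG}{{}_2F_1}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\pw}[1]{\langle #1\rangle}

\title[The $p$-adic Gauss hypergeometric theorem]
{The $p$-adic Gauss hypergeometric theorem from a Frobenius relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Furusho's theorem on the $p$-adic hypergeometric function attached to the KZ equation: its parameters can be specialized on every residue disk, and its limit at $1$ is an infinite product of values of Morita's gamma function. The proof rests on one Frobenius relation, which is read off from the Taylor coefficients at $0$. It needs no associators, no relations among multiple zeta values and no integrality theorem for iterated integrals. We also correct a sign in the product formula.
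\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Fix a prime $p$ and a branch $\log$ of the $p$-adic logarithm, and put $\varpi=\log p$. In \cite{F22}, Furusho used the $p$-adic Knizhnik--Zamolodchikov (KZ) equation to single out a solution $F(\theta;z)$ of
\begin{equation}\label{eq:HG}
z(1-z)f''+\{c-(a+b+1)z\}f'-abf=0 .
\end{equation}
It is a formal power series in $\theta=(a,b,u)$, where $u=1-c$, and its coefficients are Coleman functions of $z$. His main theorem gives numerical values to the parameters, one residue disk at a time (see Definition \ref{def:spec}), and evaluates the result at $z=1$. We prove it in the following form, where $\Z_{(p)}=\Z_p\cap\Q$ and $\Gamma_p$ is Morita's gamma function.

\begin{thm}\label{thm:main}
Let $\alpha,\beta,\gamma-1\in p\Z_{(p)}$ and $\varpi\in\Z_p$. Suppose that $\gamma\notin\Z_{\le0}$ and that neither $\alpha+\beta-\gamma$ nor $\alpha-\beta$ is a nonzero integer. Put $\mu=1-\gamma$ and $\nu=\alpha+\beta+1-\gamma$.

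\textup{(1)} The specialization of $F$ at $(a,b,c)=(\alpha,\beta,\gamma)$ is a well-defined, locally analytic map $F_{\alpha,\beta,\gamma}:\Q_p\setminus\{1\}\to\Q_p$, and it solves \eqref{eq:HG} with these parameters.

\textup{(2)} For $|z|<1$ it is the sum of the convergent series $\sum_{n\ge0}\frac{(\alpha)_n(\beta)_n}{(\gamma)_n\,n!}z^n$.

\textup{(3)} Its values on $\Z_p\setminus(1+p\Z_p)$ do not depend on $\varpi$.

\textup{(4)} We have
\[
\lim_{z\to1}F_{\alpha,\beta,\gamma}(z)=\prod_{k=1}^\infty
\frac{\Gamma_p\bigl(1-p^k(\mu+\alpha)\bigr)\,\Gamma_p\bigl(1-p^k(\mu+\beta)\bigr)}
{\Gamma_p(1-p^k\mu)\,\Gamma_p(1-p^k\nu)} .
\]
\end{thm}

The second theorem of \cite{F22} is obtained on the way.

\begin{thm}\label{thm:ext}
Let $\alpha,\beta\in\Z_p$ and $\gamma\in\Z_{(p)}\setminus\Z_{\le0}$. Then the same specialization defines a solution $\Z_p\setminus(1+p\Z_p)\to\Q_p$ of \eqref{eq:HG}, which does not depend on $\varpi$.
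\end{thm}

Two points of the statement need comment. First, \cite{F22} prints the product in (4) with $1+p^k(\cdots)$ in place of $1-p^k(\cdots)$, which inverts it. This is a slip in the last step of the proof there, and the printed formula is false in general (Remark \ref{rem:sign}). Second, we include the cases $\alpha=\beta$, $\beta=0$ and $p=2$, which the local arguments of \cite{F22} leave out. When $p=2$ and $\varpi$ is a unit, the series defining the power $x^\lambda$ can diverge, so a convention is needed; it is stated after Definition \ref{def:spec}.

The proof in \cite{F22} expands $F$ in multiple polylogarithms by the Ohno--Zagier formula \cite{OZ}. It gets convergence from Chatzistamatiou's integrality theorem \cite{Ch}. It gets the value at $1$ from the regularized double shuffle relations for $p$-adic multiple zeta values \cite{FJ}, a matrix computation with associators \cite{F21}, and Coleman's formula for $p$-adic zeta values \cite{Co}. We use none of these results.

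Instead, let $t_n(\theta)$ be the $n$-th Taylor coefficient of $F$ at $0$. For $0\le r<p$, the ratio $t_{pn+r}(p\theta)/t_n(\theta)$ is an analytic function $\varphi_r$ of $n$. With $D=z\frac{d}{dz}$, this gives
\[
F(p\theta;z)=\sum_{r=0}^{p-1}z^r\,\bigl(\varphi_r(D)F\bigr)(\theta;z^p)
\]
near $0$, and therefore on all residue disks (\S\ref{sec:frob}). The disks are then treated as follows.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item At $0$ an elementary estimate suffices (\S\ref{sec:zero}).
\item At a root of unity the relation is a fixed point equation for a contraction, which gives convergence in $\theta$ (\S\ref{sec:xi}).
\item At $\infty$ its constant term determines the connection coefficients (\S\ref{sec:infty}).
\item Pfaff's transformation carries these from $\infty$ to $1$ (\S\ref{sec:one}).
\end{enumerate}

The function $F$, the rule for specializing it and the shape of the connection formulas are due to Furusho \cite{F22}. Frobenius structures on hypergeometric equations, their analytic dependence on the parameters and their link with $\Gamma_p$ go back to Dwork \cite{Dw69,Dw82}; see also Kedlaya \cite{K}. Our relation is an elementary form of such a structure. Closest to it is the work of Asakura and Hagihara \cite[\S3]{AH}, who write the Frobenius intertwiner as a differential operator of infinite order, built from Dwork's exponential, and reduce it modulo the equation. Moving Frobenius data between singular points by Kummer's transformations is an idea of Dwork, used by Baldassarri and Cailotto \cite{BC} to explain the Koblitz--Diamond formula at $z=1$. The view of Frobenius as a contraction appears in Jarossay's work \cite{J}.

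\section{Classical case}

This section collects the formal identities that we need. Put
\[
\HG(A,B;C;z)=\sum_{n\ge0}\frac{(A)_n(B)_n}{(C)_n\,n!}z^n,
\qquad t_n(\theta)=\frac{(a)_n(b)_n}{(1-u)_n\,n!},
\]
where $(A)_n=A(A+1)\cdots(A+n-1)$. Pfaff's transformation \cite[Theorem 2.2.5]{AAR} is
\begin{equation}\label{eq:pfaff}
\HG(A,B;C;z)=(1-z)^{-A}\,\HG\Bigl(A,C-B;C;\frac{z}{z-1}\Bigr).
\end{equation}
With $v=a+b+u$ and $y=z/(1-z)$, equation \eqref{eq:HG} takes either of the forms
\begin{equation}\label{eq:forms}
D(D-u)f=z(D+a)(D+b)f,\qquad D^2f=aby\,f+(u+vy)Df .
\end{equation}
Its only power series solution with constant term $1$ is $\sum t_nz^n$. Kummer's local solutions \cite[\S2.3]{AAR} are
\begin{align*}
&x^a\,\HG(a,a+u;1+a-b;x), && x^b\,\HG(b,b+u;1+b-a;x) && (x=1/z),\\
&\HG(a,b;v;x), && x\cdot x^{-v}\,\HG(c-a,c-b;2-v;x) && (x=1-z).
\end{align*}
They solve \eqref{eq:HG} for any meaning of $x^\lambda$ such that $x\frac{d}{dx}x^\lambda=\lambda x^\lambda$.

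\begin{lem}\label{lem:PQ}
There are $P_k,Q_k\in\Z[a,b,u,y]$, of degree at most $k$ in $y$, such that every solution of \eqref{eq:HG} satisfies $D^kf=P_kf+Q_kDf$. They begin with $(P_0,Q_0)=(1,0)$ and $(P_1,Q_1)=(0,1)$.
\end{lem}

\begin{proof}
Take $P_{k+1}=DP_k+abyQ_k$ and $Q_{k+1}=DQ_k+P_k+(u+vy)Q_k$, and note that $Dy=y+y^2$.
\end{proof}

\section{$p$-adic case}

We normalize $|p|=1/p$. The residue disk of a point $\xi$ is written $]\xi[$. In any ring of power series in $\theta$, the ideal $(a,b,u)$ is written $\m$.

\subsection{Review of Coleman functions and of $\Gamma_p$}

Let $\Col$ be the $\C_p$-algebra of Coleman functions on $\mathbb{P}^1\setminus\{0,1,\infty\}$ for the branch $\varpi$. Its elements have an expansion on each residue disk, which at $0$, $1$ and $\infty$ is a polynomial in the logarithm of a local parameter. We use only the following basic properties (see \cite{Co,Bes} and the summary in \cite[\S2.1]{F04}).
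\begin{enumerate}
\renewcommand{\labelenumi}{(C\arabic{enumi})}
\item $\Col$ is stable under $d/dz$. It contains $\log(1-z)$ and the overconvergent functions, among them $z$ and every power series in $y$ with radius of convergence greater than $1$.
\item An element of $\Col$ that vanishes on $]0[$ is zero.
\item $\Col$ is stable under pull-back by the Frobenius lift $z\mapsto z^p$ and by the automorphism $z\mapsto z/(z-1)$.
\end{enumerate}

Morita's $\Gamma_p$ is the continuous function on $\Z_p$ with $\Gamma_p(n)=(-1)^n\prod_{0<j<n,\,p\nmid j}j$ for integers $n\ge0$. The next expansion is classical (\cite{Di}, \cite[\S\S58, 61]{S}). We recall its proof, which works for all $p$.

\begin{lem}\label{lem:ell}
There are $\kappa\in\Q_p$ and a series $\ell(s)=\sum_{m\ge3\text{ odd}}\ell_ms^m$ over $\Q_p$, with $|\ell_m|\le mp^{1-m}$, such that $\log\Gamma_p(ps)=\kappa s+\ell(s)$ for $s\in\Z_p$. In particular $\ell$ has coefficients in $p\Z_p$ and converges for $|s|<p$.
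\end{lem}

\begin{proof}
Let $g(\tau)=\tau\log\tau-\tau$ on $\Z_p^\times$ and $g=0$ on $p\Z_p$. The Volkenborn integral $\int_{\Z_p}g(x+\tau)\,d\tau$ increases by $g'(x)$ under $x\mapsto x+1$, as does $\log\Gamma_p(x)$. An odd function that vanishes near $0$ has integral $0$, so both vanish at $x=0$. By continuity they are equal.

Expanding at $x=ps$, the terms of even degree drop out for the same reason, and
\[
\ell_m=-\frac{p^m}{m(m-1)}\int_{\Z_p^\times}\tau^{1-m}\,d\tau\qquad(m\ge3\text{ odd}).
\]
The integral equals $p^{-1}\sum_{j=1}^{p-1}\sum_{i\ge0}\binom{1-m}{i}j^{1-m-i}p^iB_i$. It lies in $p^{-1}\Z_p$, because the Bernoulli numbers satisfy $p^iB_i\in\Z_p$.
\end{proof}

\subsection{The formal function and its specialization}

By \cite[\S3]{F04}, the KZ equation $G'=\bigl(\frac{e_0}{z}+\frac{e_1}{z-1}\bigr)G$ has a unique solution $G\in\Col\langle\langle e_0,e_1\rangle\rangle$ such that $Gz^{-e_0}$ is analytic on $]0[$ with value $1$ at $0$. The function $F\in\Col[[\theta]]$ of \cite{F22} is the $(1,1)$-entry of the matrix obtained from $G$ by substituting
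\[
e_0=\begin{pmatrix}0&b\\0&u\end{pmatrix},\qquad
e_1=-\begin{pmatrix}0&0\\a&v\end{pmatrix}.
\]

\begin{lem}\label{lem:F}
The function $F$ solves \eqref{eq:HG} and equals $\sum t_n(\theta)z^n$ on $]0[$. It is symmetric in $a$ and $b$, and $F\equiv1\bmod\m^2$. On $]\infty[$, with $x=1/z$ and $L=\log x$, it has an expansion $\sum_{n\ge0}c_nx^n$ with $c_n\in\C_p[L][[\theta]]$.
\end{lem}

\begin{proof}
The entries $F,\tilde F$ of the first column satisfy $DF=b\tilde F$ and $D\tilde F=ayF+(u+vy)\tilde F$, which gives \eqref{eq:forms}. The first column of $e_0$ is zero, so $F$ is analytic on $]0[$ with value $1$ at $0$. Hence it is $\sum t_nz^n$ there. The symmetry and the congruence are visible on this series, and they extend by (C2). The last claim holds because the coefficients of $G$ are iterated integrals of forms with simple poles at $\infty$.
\end{proof}

Write $\pw{x}^\lambda=\exp(\lambda\log x)$. The following rule is that of \cite{F22}.

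\begin{defn}\label{def:spec}
The \emph{specialization} of $F$ at $\theta_0=(\alpha,\beta,1-\gamma)$ is defined on each residue disk as follows.
\begin{itemize}
\item On $]0[$, evaluate the rational functions $t_n$ at $\theta_0$ and sum over $n$.
\item On $]\xi[$, where $\xi^{p-1}=1$ and $\xi\ne1$, sum the Taylor series of $F$ in $\theta$ and $z-\xi$.
\item On $]\infty[$ and $]1[$, write $F$ as a linear combination of Kummer's two local solutions and evaluate each factor. The power series in $\theta$ that occur in the coefficients are summed at $\theta_0$, the power $x^\lambda$ is $\pw{x}^\lambda$, and the series $\HG$ are treated as on $]0[$.
\end{itemize}
\end{defn}

Kummer's two solutions are linearly independent, so the coefficients in the last item are determined by $F$. If $\alpha=\beta$, a removable pole at $\infty$ must be cancelled first; see \S\ref{sec:infty}.

Let $\varpi\in\Z_p$, $\lambda\in p\Z_p$ and $x\in\Q_p^\times$. Then $\lambda\log x\in p\Z_p$, so the series for $\pw{x}^\lambda$ converges if $p$ is odd. It also converges if $p=2$ and $\varpi\in2\Z_2$. For the remaining case we extend $\exp$ to $2\Z_2$ by setting $\exp(2+\tau)=\exp(\tau)$ for $\tau\in4\Z_2$. In every case $\pw{x}^\lambda$ is a locally analytic function of $x$ with values in $\Z_p^\times$, and $x\frac{d}{dx}\pw{x}^\lambda=\lambda\pw{x}^\lambda$. Nothing else about its values will be used.

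\subsection{The Frobenius relation}\label{sec:frob}

Let $\A$ be the ring of power series in $s$ over $\Q_p$ that converge for $|s|<p$. For $\varphi=\sum_k\varphi^{(k)}(\theta)s^k\in\A[[\theta]]$, put
\[
P_\varphi=\sum_k\varphi^{(k)}P_k,\qquad Q_\varphi=\sum_k\varphi^{(k)}Q_k,\qquad
\varphi(D)F=P_\varphi F+Q_\varphi DF .
\]
The $P_k$ and $Q_k$ have integer coefficients and degree at most $k$ in $y$. Hence the coefficient of each monomial in $\theta$ in $P_\varphi$ or $Q_\varphi$ is a power series in $y$ converging for $|y|<p$. By (C1), $\varphi(D)F\in\Col[[\theta]]$.

On $]0[$ and on $]\infty[$, the function $y$ is a power series in $z$, respectively $1/z$, with integer coefficients. So on these disks $\varphi(D)F=\sum_k\varphi^{(k)}D^kF$, with coefficientwise convergence. In particular $\varphi(D)F=\sum_n\varphi(\theta;n)t_n(\theta)z^n$ on $]0[$.

Put $\delta(s,a)=\ell(s+a)-\ell(s)-\ell(a)\in a\A[[a]]$, and define $\varphi_0,\dots,\varphi_{p-1}\in\A[[\theta]]$ by
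\begin{align*}
\varphi_0&=\exp\bigl(\delta(s,a)+\delta(s,b)-\delta(s,-u)\bigr),\\
\varphi_{r+1}&=\varphi_r\cdot\frac{(ps+r+pa)(ps+r+pb)}{(ps+r+1-pu)(ps+r+1)}\qquad(0\le r\le p-2).
\end{align*}

\begin{prop}\label{prop:frob}
For $i=0,1$, the following holds in $\Col[[\theta]]$:
\begin{equation}\label{eq:frob}
(D^iF)(p\theta;z)=\sum_{r=0}^{p-1}z^r\,\bigl((pD+r)^i\varphi_r(D)F\bigr)(\theta;z^p).
\end{equation}
Here $(pD+r)^i\varphi_r(D)$ is the operator attached to $(ps+r)^i\varphi_r$.
\end{prop}

\begin{proof}
Both sides lie in $\Col[[\theta]]$ by (C1) and (C3). By (C2) it suffices to compare them on $]0[$, that is, to prove
\[
t_{pn+r}(p\theta)=\varphi_r(\theta;n)\,t_n(\theta)\qquad(n\ge0,\ 0\le r<p).
\]
In $t_{pn}(p\theta)$, group the factors $j+pa$, $j+pb$, $j-pu$ and $j$ according to whether $p$ divides $j$. This gives
\[
t_{pn}(p\theta)=t_n(\theta)\prod_{0<j<pn,\ p\nmid j}\frac{(1+pa/j)(1+pb/j)}{1-pu/j}.
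\]
For $a\in\Z_p$, Lemma \ref{lem:ell} gives
\[
\sum_{0<j<pn,\ p\nmid j}\log(1+pa/j)=\log\frac{\Gamma_p(pn+pa)}{\Gamma_p(pn)\Gamma_p(pa)}=\delta(n,a).
\]
The two ends therefore agree as power series in $a$, which settles $r=0$. The other $r$ follow from $t_{m+1}/t_m=(m+a)(m+b)/\bigl((m+1-u)(m+1)\bigr)$.
\end{proof}

\subsection{Behavior near $z=0$}\label{sec:zero}

\begin{lem}\label{lem:conv}
Let $A,B\in\Z_p$ and $C\in\Z_{(p)}\setminus\Z_{\le0}$. The $n$-th coefficient of $\HG(A,B;C;z)$ and its first partial derivatives in $A,B,C$ have absolute value $O(n^3)$. Hence the series and these derivatives converge for $|z|<1$.
\end{lem}

\begin{proof}
The coefficient is $g_n(A)g_n(B)/g_n(C)$, where $g_n(A)=(A)_n/n!$ maps $\Z_p$ to $\Z_p$. Differentiating $(1-z)^{-A}=\sum g_n(A)z^n$ in $A$ gives $g_n'=\sum_{j=1}^ng_{n-j}/j$, so $|g_n'|\le n$ on $\Z_p$.

Write $C=m/d$ with $d>0$ prime to $p$, and let $N=\max(m,-m)+nd$. Among the nonzero integers $m+jd$ with $0\le j<n$, at most $\lfloor n/p^k\rfloor+1$ are divisible by $p^k$, and none is if $p^k>N$. Comparison with Legendre's formula for $n!$ gives $|1/g_n(C)|\le N$. The bounds follow.
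\end{proof}

This proves all the assertions of Theorems \ref{thm:main} and \ref{thm:ext} on $]0[$.

\subsection{Behavior on the nonsingular disks}\label{sec:xi}

Let $\xi^{p-1}=1$ and $\xi\ne1$. Such a point exists only when $p$ is odd. Let $\T=\Z_p\langle a,b,u\rangle$ be the ring of power series over $\Z_p$ whose coefficients tend to $0$.

\begin{thm}\label{thm:xi}
For all $k\ge0$, the series $\frac{d^kF}{dz^k}(\theta;\xi)$ lies in $\T$ and does not depend on $\varpi$.
\end{thm}

\begin{proof}
We have $\delta\in p\Z_p\langle s,a\rangle$ and $p$ is odd, so $\varphi_0\in1+p\T\langle s\rangle$. For $r\ge1$ the series $\varphi_r$ contains the factor $p^2(s+a)(s+b)$, and its denominators are units, so $\varphi_r\in p^2\T\langle s\rangle$. Therefore
\[
\psi_0=\sum_r\xi^r\varphi_r\equiv1,\qquad
\psi_1=\sum_r\xi^r\Bigl(s+\frac rp\Bigr)\varphi_r\equiv s\pmod{p\T\langle s\rangle}.
\]
Put $z=\xi=\xi^p$ in \eqref{eq:frob}. The result is $\sigma V=MV$, where
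\[
V=\begin{pmatrix}F(\theta;\xi)\\ DF(\theta;\xi)\end{pmatrix},\qquad
\sigma\begin{pmatrix}f(\theta)\\ g(\theta)\end{pmatrix}=\begin{pmatrix}f(p\theta)\\ g(p\theta)/p\end{pmatrix},\qquad
M=\begin{pmatrix}P_{\psi_0}&Q_{\psi_0}\\ P_{\psi_1}&Q_{\psi_1}\end{pmatrix}
\]
and $M$ is evaluated at $y=\xi/(1-\xi)\in\Z_p$. By Lemma \ref{lem:PQ}, $M$ has entries in $\T$ and $M\equiv I\bmod p\T$. So $M\in\mathrm{GL}_2(\T)$, and $V$ is fixed by the linear map $U=M^{-1}\sigma$.

The map $U$ preserves the vectors with entries in $\m^2$. On such vectors, modulo any power of $\m$, it multiplies the largest absolute value of a coefficient by at most $1/p$. Let $V_0$ be the column $(1,0)$. By Lemma \ref{lem:F}, $V_0-V$ has entries in $\m^2$, so $U^kV_0-V=U^k(V_0-V)$ tends to $0$ coefficientwise. Thus
\[
V=V_0+\sum_{k\ge0}U^kW,\qquad W=UV_0-V_0=(M^{-1}-I)V_0 .
\]
The entries of $W$ lie in $\T$. They also lie in $\m^2$, since $W=(U-I)(V_0-V)$. Hence $U^kW$ has entries in $p^k\T$, and the sum converges in $\T$. None of its terms involves $\varpi$.

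This proves the claim for $F$ and $DF$. The higher derivatives follow from Lemma \ref{lem:PQ} and the identity $z^k\frac{d^k}{dz^k}=D(D-1)\cdots(D-k+1)$.
\end{proof}

Since $|k!|\ge p^{-k/(p-1)}$, the Taylor series of $F$ at $\xi$ converges for $\theta\in\Z_p^3$ and $|z-\xi|<p^{-1/(p-1)}$. This region contains $\xi+p\Z_p$. Evaluation at $\theta_0$ is a ring homomorphism $\T\to\Z_p$, so it preserves \eqref{eq:HG}. Together with \S\ref{sec:zero}, this proves Theorem \ref{thm:ext} and parts (2) and (3) of Theorem \ref{thm:main}.

\subsection{Behavior near $z=\infty$}\label{sec:infty}

Put
\begin{gather*}
\Lambda(s)=\sum_{k\ge0}\ell(p^ks)=\sum_m\frac{\ell_m}{1-p^m}s^m,\\
H(a,b,u)=\exp\bigl(\Lambda(b)+\Lambda(-a-u)-\Lambda(b-a)-\Lambda(-u)\bigr).
\end{gather*}
Since $\Lambda(ps)\in p^4\Z_p\langle s\rangle$, the series $H$ and its partial derivatives converge on $(p\Z_p)^3$. We have $\Lambda(s)-\Lambda(ps)=\ell(s)$ and $\ell$ is odd, so
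\begin{equation}\label{eq:H}
\frac{H(p\theta)}{H(\theta)}=\exp\bigl(\ell(b-a)+\ell(-u)-\ell(b)-\ell(-a-u)\bigr)=\varphi_0(\theta;-a).
\end{equation}

\begin{thm}\label{thm:infty}
On $]\infty[$, with $x=1/z$, we have $(b-a)F=N(a,b)-N(b,a)$, where
\[
N(a,b)=b\,H(a,b,u)\,\pw{x}^a\,\HG(a,a+u;1+a-b;x).
\]
\end{thm}

\begin{proof}
Write $F=\sum c_n(\theta;L)x^n$ as in Lemma \ref{lem:F}, and let $\partial=\partial/\partial L$. The operator $D$ acts on the coefficient of $x^n$ as $-(n+\partial)$. With $c_{-1}=0$, equation \eqref{eq:forms} becomes
\[
(n+\partial-a)(n+\partial-b)c_n=(n-1+\partial)(n-1+\partial+u)c_{n-1}.
\]
For $n\ge1$ the operator on the left is injective on $\C_p[L][[\theta]]$, as one sees from the terms of lowest degree in $\theta$. So a solution is determined by its coefficient of $x^0$. Both sides of the asserted formula are solutions, and it remains to compute $c_0$.

The case $n=0$ shows that $(b-\partial)c_0=E(\theta)e^{aL}$ with $E\in\C_p[[\theta]]$. Since $c_0\equiv1\bmod\m^2$, we have $E\equiv b\bmod\m^2$.

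Now take the coefficient of $x^0$ in \eqref{eq:frob} with $i=0$. The $r$-th summand involves only the powers $x^{pn-r}$, so only $r=0$ contributes:
\[
c_0(p\theta;L)=\bigl(\varphi_0(\theta;-\partial)c_0\bigr)(\theta;pL).
\]
Applying $pb-\partial$ to both sides gives $E(p\theta)=p\,\varphi_0(\theta;-a)E(\theta)$. By \eqref{eq:H}, the quotient $E/H$ is multiplied by $p$ under $\theta\mapsto p\theta$, so it is a linear form. Hence $E=bH$.

By symmetry, $(a-\partial)c_0=aH(b,a,u)e^{bL}$. Subtracting,
\[
(b-a)c_0=bH(a,b,u)e^{aL}-aH(b,a,u)e^{bL},
\]
as required.
\end{proof}

Assume the hypotheses of Theorem \ref{thm:main}, and let $z\in\Q_p$ with $|z|>1$. The numbers $1\pm(\alpha-\beta)$ lie in $\Z_{(p)}\setminus\Z_{\le0}$. By Lemma \ref{lem:conv}, every factor of $N(a,b)$ and $N(b,a)$ has a value in $\Q_p$ at $\theta_0$, and both products solve \eqref{eq:HG}. If $\alpha\ne\beta$, we divide their difference by $\beta-\alpha$.

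If $\alpha=\beta$, Theorem \ref{thm:infty} shows that $F=(\partial_b-\partial_a)N(a,b)$ along $a=b$, and we specialize this expression. Its factors converge, by Lemma \ref{lem:conv} and because $\partial_a\pw{x}^a=\pw{x}^a\log x$. It solves \eqref{eq:HG}, because applying $\partial_b-\partial_a$ to the operator $D(D-u)-z(D+a)(D+b)$ gives $(b-a)z$, which vanishes along $a=b$.

This proves Theorem \ref{thm:main}(1) for $|z|>1$.

\subsection{Behavior near $z=1$ and the Gauss theorem}\label{sec:one}

Put $b'=-b-u$, so that $c-b=1+b'$ and $a-b'=v$.

\begin{thm}\label{thm:one}
On $]1[$, with $x=1-z$, we have
\begin{align*}
F={}&H(a,b',u)\,\HG(a,b;v;x)\\
&+\frac{ab}{v(v-1)}\,H(b',a,u)\,x\pw{x}^{-v}\,\HG(c-a,c-b;2-v;x).
\end{align*}
\end{thm}

\begin{proof}
By \eqref{eq:pfaff} and the identity $(n+b')(b')_n=b'(1+b')_n$, we have
\[
b'\,\pw{1-z}^{a}F(a,b,u;z)=\bigl((D+b')F\bigr)\Bigl(a,b',u;\frac{z}{z-1}\Bigr)
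\]
on $]0[$. By (C1)--(C3) this holds on $]1[$ too. There the point $z/(z-1)$ lies in $]\infty[$, and its inverse is $q=x/(x-1)$.

Insert Theorem \ref{thm:infty} for the parameters $(a,b',u)$ on the right. The operator $D+b'$ multiplies $\pw{q}^aq^n$ by $-(v+n)$ and $\pw{q}^{b'}q^n$ by $-n$. After division by $-vb'$ we obtain
\begin{align*}
\pw{x}^aF={}&H(a,b',u)\,\pw{q}^a\,\HG(a,a+u;v;q)\\
&+\frac{ab}{v(1-v)}\,H(b',a,u)\,q\pw{q}^{b'}\,\HG(1+b',1-b;2-v;q).
\end{align*}
By \eqref{eq:pfaff}, the two series equal $(1-x)^a\,\HG(a,b;v;x)$ and $(1-x)^{1+b'}\HG(c-b,c-a;2-v;x)$. Since $\pw{q}^\lambda=\pw{x}^\lambda(1-x)^{-\lambda}$ and $q=-x/(1-x)$, the formula follows.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
The number $\nu-1=\alpha+\beta-\gamma$ is a $p$-adic unit, hence nonzero. By hypothesis it is therefore not an integer. So $\nu$ and $2-\nu$ lie in $\Z_{(p)}\setminus\Z$. By Lemma \ref{lem:conv}, every factor in Theorem \ref{thm:one} has a value in $\Q_p$ at $\theta_0$ for $0\ne x\in p\Z_p$, and both summands solve \eqref{eq:HG}. This completes (1).

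Since $|\pw{x}^{-\nu}|=1$, the second summand tends to $0$ with $x$. The limit in (4) is therefore $H(\alpha,-\beta-\mu,\mu)=\exp S$, where
\[
S=\Lambda(-\mu-\alpha)+\Lambda(-\mu-\beta)-\Lambda(-\mu)-\Lambda(-\nu).
\]
Let $\rho_k$ be the $k$-th factor of the product in (4). As $\Gamma_p(1+x)=-\Gamma_p(x)$ on $p\Z_p$, we can write
\[
\rho_k=\frac{\Gamma_p(x_1)\Gamma_p(x_2)}{\Gamma_p(x_3)\Gamma_p(x_4)},\qquad
(x_1,x_2,x_3,x_4)=-p^k(\mu+\alpha,\ \mu+\beta,\ \mu,\ \nu).
\]
Here $x_i\in p^2\Z_p$ and $x_1+x_2=x_3+x_4$. The definition of $\Gamma_p$ gives $\Gamma_p(x+x')\equiv\Gamma_p(x)\Gamma_p(x')\bmod p^2$ for $x,x'\in p^2\Z_p$. So $\rho_k\in1+p^2\Z_p$, and $\rho_k=\exp\log\rho_k$. In Lemma \ref{lem:ell} the linear terms cancel, leaving
\[
\log\rho_k=\ell(x_1/p)+\ell(x_2/p)-\ell(x_3/p)-\ell(x_4/p).
\]
The sum over $k\ge1$ is $S$, which proves (4).
\end{proof}

\begin{rem}\label{rem:sign}
Since $\ell$ is odd, the product printed in \cite{F22} equals $\exp(-S)$. It agrees with the limit only when $S=0$. But
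\[
S=\sum_m\frac{\ell_m}{1-p^m}\bigl(\mu^m+\nu^m-(\mu+\alpha)^m-(\mu+\beta)^m\bigr)
\]
is a nonzero power series in $\alpha,\beta,\mu$, because $\delta(1,a)=\sum_{0<j<p}\log(1+pa/j)\ne0$ forces $\ell\ne0$. The triples $(\alpha,\beta,\mu)$ allowed in Theorem \ref{thm:main} are dense in $(p\Z_p)^3$, so the printed formula fails for some of them.

The argument of \cite{F22} itself leads to our sign. It finds the limit to be $\Gamma_\Phi(-\mu)\Gamma_\Phi(-\nu)/\bigl(\Gamma_\Phi(-\mu-\alpha)\Gamma_\Phi(-\mu-\beta)\bigr)$, where $\Gamma_\Phi(s)$ equals $\prod_{k\ge1}\Gamma_p(1+p^ks)^{-1}$ up to a normalization that cancels. This quotient is the product in Theorem \ref{thm:main}(4).
\end{rem}

\end{document}
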